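\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\idPol}{\mathrm{id\mbox{-}Pol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathscr{B}}

\title{Paths, semicomplete digraphs and the PGP:\\ short proofs of two gap theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carvalho, Madelaine and Martin determined which partially reflexive paths, and which semicomplete digraphs, have idempotent polymorphisms with the polynomially generated powers property (PGP). They showed that all the others have the exponentially generated powers property (EGP). We give short proofs of both gap theorems from first principles.

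For paths, a closed formula replaces the matrix constructions, and a one-variable argument replaces the inductive analysis of polymorphisms. For semicomplete digraphs, we do without the results that the original proof imports from \DJ api\'c, Markovi\'c and Martin. We also condense the proof that collapsibility agrees with its $\Pi_2$-restriction, and deduce that every PGP case of the two theorems is $1$-collapsible from a singleton source.
\end{abstract}

\section{Introduction}

The \emph{quantified constraint satisfaction problem} QCSP$(\cA)$ asks whether a sentence built from atoms with $\forall$, $\exists$ and $\wedge$ holds in a fixed finite structure $\cA$. Chen \cite{Chen08,Chen11} related its complexity to the number of tuples needed to generate $A^m$ under the polymorphisms of $\cA$. When few tuples suffice, one may hope to test the universal variables on those tuples alone.

In \cite{CMM}, Carvalho, Madelaine and Martin determined this growth for two classes whose QCSPs had already been classified: partially reflexive paths \cite{Martin} and semicomplete digraphs \cite{DMM}. Zhuk \cite{ZhukGap} later proved that every finite algebra has the PGP or the EGP, and gave a criterion for the idempotent case. To place a particular digraph on one side, one must still analyse its polymorphisms, and this is where the work in \cite{CMM} lies. The journal version \cite{CMMZ} omits the two digraph theorems, and we know of no later proof of either. Our proofs use neither Zhuk's theorem nor any lemma from these papers.

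\section*{Principal contributions}

\subsection*{The two PGP-EGP gaps.}
We prove the main theorems of \cite{CMM}, with explicit bounds. Quasi-loop-connected paths are defined in \S\ref{sec:paths}.

\begin{theorem}\label{thm:paths}
For a partially reflexive path $\cH$, the algebra $\idPol(\cH)$ has the PGP when $\cH$ is quasi-loop-connected, and the EGP when it is not.
\end{theorem}

\begin{theorem}\label{thm:sc}
For a semicomplete digraph $\cH$, the algebra $\idPol(\cH)$ has the PGP when $\cH$ has at most one cycle or has both a source and a sink, and the EGP in all other cases.
\end{theorem}

\noindent In each PGP case, $1+m(|H|-1)$ tuples generate the $m$th power. In each EGP case, at least $2^m$ are needed.

The original proof of Theorem~\ref{thm:paths} has three PGP cases. It treats them with a majority polymorphism from \cite{Martin} and two families of matrices, filled in region by region. Here one formula covers all the cases that have a loop. For the EGP, the original shows that certain paths have only projections as idempotent polymorphisms, by nested inductions on arity, distance and position, and then applies a Galois correspondence. We replace this by Lemma~\ref{lem:gap}, which treats all arities at once.

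The original proof of Theorem~\ref{thm:sc} imports from \cite{DMM} the description of the polymorphisms of smooth semicomplete digraphs, together with an auxiliary digraph construction. We need only the strongly connected case of that description, and we prove it directly (Proposition~\ref{prop:proj}).

Both lower bounds rest on one idea: if fixing all variables but one leaves the identity map, then the same is true for neighbouring values of the fixed variables. This use of an isolated identity is known for stiff graphs \cite{BW} and for reflexive digraphs \cite{Larose,KLP}. What we add is a short way to find such a variable in these two classes.

\subsection*{Collapsibility.}
The other central result of \cite{CMM} is the theorem called \emph{In abstracto}, which passes from $\Pi_2$-sentences to unbounded alternation. We prove it in \S\ref{sec:collapse} as one cycle of implications. There the idea is that of \cite{CMM}, and we only shorten the route. A different simplification, for switchability, is due to Zhuk \cite{ZhukPGP}.

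\section{Preliminaries}

All structures are finite. A digraph $\cH$ has vertex set $H$. We write $u\to v$ for an arc, and extend this to tuples coordinatewise. A \emph{polymorphism} is a map $f:H^k\to H$ such that $x\to y$ implies $f(x)\to f(y)$. It is \emph{idempotent} if $f(u,\ldots,u)=u$ for all $u$, and $\idPol(\cH)$ denotes the algebra of all idempotent polymorphisms. A \emph{majority} operation satisfies $f(u,v,v)=f(v,u,v)=f(v,v,u)=v$. Once a coordinate $j$ has been singled out, $f(u,z)$ means that $u$ is placed in coordinate $j$ and $z\in H^{k-1}$ fills the others.

A set $\Gamma\subseteq H^m$ \emph{generates} $H^m$ if every tuple is $f(\gamma_1,\ldots,\gamma_k)$, computed entrywise, for some $f\in\idPol(\cH)$ and $\gamma_i\in\Gamma$. The PGP says that the least size of such a $\Gamma$ is bounded by a polynomial in $m$. The EGP says that it is $\Omega(c^m)$ for some $c>1$. Both hold or fail trivially when $|H|=1$ (the PGP holds), so we assume $|H|\geq2$.

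We use two tests. The first is the usual one-coordinate-at-a-time argument \cite{Chen08,CMM}. The second is a variant of the easy half of Zhuk's criterion \cite{ZhukGap}.

\begin{lemma}[\textbf{PGP test}]\label{lem:pgp}
Let $e\in H$. Suppose that for each $t\in H$ there are a ternary $g\in\idPol(\cH)$ and $b\in H$ such that
\[ g(e,e,y)=y \ \text{ for all } y, \qquad g(t,b,e)=t. \]
Then $H^m$ is generated by the tuples with at most one entry different from $e$.
\end{lemma}
\begin{proof}
Let $u^{[i]}$ have $u$ in position $i$ and $e$ elsewhere. If $w_i=e$, then $g(t^{[i]},b^{[i]},w)$ is $w$ with its $i$th entry changed to $t$. Start from $(e,\ldots,e)$ and set the entries in turn.
\end{proof}

\begin{lemma}[\textbf{EGP test}]\label{lem:egp}
Let $a\neq b$ be vertices and let $\kappa:H\to\{a,b\}$. Suppose that each $f\in\idPol(\cH)$ has a coordinate $j$ such that $f(x)\neq\kappa(x_j)$ for all $x$. Then every generating set of $H^m$ has at least $2^m$ elements.
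\end{lemma}
\begin{proof}
If $t\in\{a,b\}^m$ equals $f(\gamma_1,\ldots,\gamma_k)$, then it differs from $\kappa(\gamma_j)$ in every entry. So $t$ is determined by the generator $\gamma_j$.
\end{proof}

\section{The PGP-EGP gaps}

\subsection{Partially reflexive paths}\label{sec:paths}

Let $\cH$ be the undirected path $0,1,\ldots,N$ with loops on some of its vertices. We call a looped vertex simply a \emph{loop}. Record the loops as ones in a binary word. The path is \emph{quasi-loop-connected} \cite{Martin,CMM} if this word, read from one of its ends, is $0^a1^b\alpha$ with $b>0$ and $|\alpha|=a$, or is $0^a\alpha$ with $|\alpha|\in\{a,a-1\}$. Equivalently, either there is no loop or, after possibly reversing the path,
\begin{equation}\label{eq:qlc}
\text{the first loop $p$ is such that every $v$ with $p\leq v\leq N-p$ is a loop.}
\end{equation}
The two forms of word correspond to $p\leq N/2$ and $p>N/2$.

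\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Combine Propositions~\ref{prop:pathPGP} and~\ref{prop:pathEGP} below.
\end{proof}

\subsubsection{Paths with the PGP}

Maxima and minima respect distances on a path, but they may collapse an edge to a vertex without a loop. We repair this by rounding to a suitable parity, a device also used for the majority operations of \cite{Martin}. Congruences are modulo $2$.

\begin{proposition}\label{prop:pathPGP}
A quasi-loop-connected path passes the PGP test.
\end{proposition}
\begin{proof}
We take $e=0$. If there is no loop, let $g(x,x',y)$ be $y$ when $x\equiv x'$, and $x$ otherwise. Adjacent triples fall in the same case, so $g$ is a polymorphism. It passes the test with $b$ a neighbour of $t$.

Now assume \eqref{eq:qlc} and put $q=\max(p,N-p)$. Every vertex of $[p,q]$ is a loop, and no vertex below $p$ is. Given $t$, define
\[ r(y)=\max(y,\,p,\,t-y),\qquad s=\min\bigl(\max(x,x',y),\,r(y)\bigr), \]
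and round $s$ towards $[p,q]$:
\[
g(x,x',y)=\begin{cases}
s+1 & \text{if $s<p$ and $s\not\equiv x+x'+y$,}\\
s-1 & \text{if $s>q$ and $s\not\equiv r(y)$,}\\
s & \text{otherwise.}
\end{cases}
\]
If $y>q$ then $t-y<p$, so $r(y)=y$. Also $r(0)=\max(p,t)$. It follows that $g(y,y,y)=g(0,0,y)=y$ and $g(t,0,0)=t$, with no rounding in any of these cases.

It remains to show that $g$ is a polymorphism. Take two adjacent triples. Their values of $s$ differ by at most $1$, so one of three cases applies.

\emph{One value of $s$ is in $[p,q]$.} This value is a loop and is not rounded. The other stays within distance $1$ of it after rounding. So the values of $g$ are adjacent.

\emph{Both are below $p$.} Since $r\geq p$, all entries of both triples are below $p$, so none is a loop. Hence the sums $x+x'+y$ have opposite parities. The values of $g$ then have opposite parities and differ by at most $2$, so they differ by exactly $1$.

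\emph{Both are above $q$.} For each triple $r(y)>q$. So either $y>q$ and $g=s=r(y)=y$, or $r(y)=t-y>N-p$ and $y<p$. Adjacent values of $y$ fall in the same alternative. In the first, we are done. In the second, neither value of $y$ is a loop, so the values $r(y)$ have opposite parities, and we finish as in the previous case.
\end{proof}

\subsubsection{Paths with the EGP}

A \emph{block} is a maximal interval of loops. A \emph{gap} is an interval $[a,b]$ with $b\geq a+2$ whose only loops are $a$ and $b$.

\begin{lemma}\label{lem:gap}
Suppose that $\cH$ has at least two blocks. Then each $f\in\idPol(\cH)$ has a coordinate $j$ such that
\begin{enumerate}[(i)]
\item $f(x)=x_j$ whenever $x_j$ lies in a gap;
\item $f(x)$ lies in the block of $x_j$ whenever $x$ is a tuple of loops.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be $k$-ary and fix a gap $[a,b]$. A tuple in $\{a,b\}^k$ is looped, and has walks of length $b-a$ to both $(a,\ldots,a)$ and $(b,\ldots,b)$. Its image is therefore a loop in $[a,b]$, that is, $a$ or $b$. Change $(a,\ldots,a)$ into $(b,\ldots,b)$ one entry at a time. At some step we find a coordinate $j$ and a tuple of loops $z$ with $f(a,z)=a$ and $f(b,z)=b$. The map $f(\cdot,z)$ sends the gap to a walk of length $b-a$ from $a$ to $b$, so it is the identity on the gap.

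This property passes from any $z$ to any neighbour $z'$. Indeed, for $a<u<b$ the vertex $f(u,z')$ is adjacent to $u-1$ and $u+1$, so it is $u$. The vertex $f(a,z')$ is adjacent to $a$ and to the non-loop $a+1$, so it is $a$. Likewise $f(b,z')=b$. Now $\cH^{k-1}$ is connected, since every tuple can walk to $(a,\ldots,a)$. Hence $f(x)=x_j$ whenever $x_j\in[a,b]$.

All gaps give the same $j$. Otherwise we could put interior vertices of two different gaps in their respective coordinates, and $f$ would equal both. This proves (i).

For (ii), slide $x_j$ through its block to the end of a gap, keeping the other entries fixed. The image under $f$ is a walk through loops. It starts at $f(x)$ and, by (i), ends in the block of $x_j$.
\end{proof}

Let $\mu$ be the greatest distance from a vertex to its nearest loop. This parameter, and the observation that opens the next proof, come from \cite{Martin}.

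\begin{proposition}\label{prop:pathEGP}
A path that is not quasi-loop-connected passes the EGP test.
\end{proposition}
\begin{proof}
We claim that every block $[c,d]$ is at distance more than $\mu$ from $0$ or from $N$. Suppose instead that $c\leq\mu$ and $N-d\leq\mu$. The path is not fully looped, so $\mu>0$. Take a vertex $v$ whose nearest loop is at distance $\mu$. By symmetry we may assume $v<c$. Then $\mu\leq c-v\leq c\leq\mu$, so $v=0$ and the first loop is $c=\mu$. As $d\geq N-\mu$, condition \eqref{eq:qlc} holds, a contradiction.

In particular there are at least two blocks. For each vertex $v$, let $\lambda(v)$ be a nearest loop, and choose $\kappa(v)\in\{0,N\}$ at distance more than $\mu$ from the block of $\lambda(v)$.

Given $f$, take $j$ from Lemma~\ref{lem:gap}. Every tuple $x$ has a walk of length exactly $\mu$ to $\lambda(x)$, because an entry that arrives early can wait on its loop. So $f(x)$ is within distance $\mu$ of $f(\lambda(x))$, which lies in the block of $\lambda(x_j)$. Therefore $f(x)\neq\kappa(x_j)$.
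\end{proof}

\begin{remark}
The proof in \cite{CMM} uses the assertion that the subpath between the outermost loops has only projections. That is established there for words $10\alpha01$, but it can fail for other words. On the path $1011$, the first binary projection remains a polymorphism when its value at $(3,0)$ is changed to $2$. Lemma~\ref{lem:gap} covers such paths as well.
\end{remark}

\subsection{Semicomplete digraphs}

A digraph $\cG$ is \emph{semicomplete} if it has no loops and any two distinct vertices are joined by at least one arc. Cycles are directed and may have length $2$. We write $C_d$ for the directed $d$-cycle. A \emph{source} has no in-neighbour and a \emph{sink} has no out-neighbour. The strong components of $\cG$ are linearly ordered, with all arcs between components pointing forwards.

A digraph is \emph{primitive} if, for all large $\ell$, there is a walk of length exactly $\ell$ from any vertex to any vertex. It is standard that a strongly connected digraph on two or more vertices either is primitive or maps homomorphically onto some $C_d$ with $d\geq2$. For a semicomplete digraph such a map is injective. So \emph{every strong component is a single vertex, or $C_2$, or $C_3$, or primitive.} A primitive component has more than one cycle.

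For $X\subseteq G$, let $X^+$ and $X^-$ be the sets of out-neighbours and in-neighbours of members of $X$. A \emph{subalgebra} is a subset preserved by $\idPol(\cG)$. Singletons are subalgebras, and subalgebras are closed under intersection and under $X\mapsto X^{\pm}$. A strong component of a subalgebra $X$ is again a subalgebra: intersect $X$ with $u^+$ for all earlier $u\in X$ and with $v^-$ for all later $v\in X$.

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Reversing all arcs does not change the polymorphisms. So a digraph that lacks a source or lacks a sink may be assumed to lack a source. Propositions~\ref{prop:scPGP} and~\ref{prop:scEGP} below then cover all cases.
\end{proof}

\subsubsection{Semicomplete digraphs with the PGP}

These operations are slight variants of those in \cite{CMM}.

\begin{proposition}\label{prop:scPGP}
A semicomplete digraph passes the PGP test if it has a source and a sink, or if it has no source and at most one cycle.
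\end{proposition}
\begin{proof}
Suppose that $e$ is a source and $b$ is a sink. The triples $(x,b,e)$ lie on no arc. So we may put $g(x,b,e)=x$, and $g(x,x',y)=y$ on all other triples.

In the second case, the first component is a cycle $\mathbb Z_d$ with arcs $u\to u+1$, and the later components are single vertices. Put $g(x,x',y)=x-x'+y$ on $\mathbb Z_d^3$. On any other triple, let $g$ return the entry from the latest component. Along an arc that is not inside $\mathbb Z_d^3$, the value of $g$ moves to a strictly later component. So $g$ is a polymorphism, and it passes the test with $e=b=0$.
\end{proof}

\subsubsection{Primitive semicomplete digraphs}

For maps $g,h$ from a digraph to itself, write $g\to h$ if $x\to y$ implies $g(x)\to h(y)$. If $f$ is a polymorphism and $z\to z'$, then $f(\cdot,z)\to f(\cdot,z')$. Arrows compose: $g\to g'$ and $h\to h'$ imply $gh\to g'h'$. This monoid of maps is a familiar tool \cite{Larose,GMZ}.

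\begin{lemma}\label{lem:rigid}
Let $h_1,\ldots,h_r$ map a semicomplete digraph to itself, with $h_1\to\cdots\to h_r$. Each of the following implies that every $h_i$ is the identity:
\begin{enumerate}[(i)]
\item $\id\to h_1$ and $h_r\to\id$;
\item $h_r\to h_1$, and $h_i\to\id$ for all $i$;
\item $h_r\to h_1$, and $\id\to h_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The arrow $h\to\id$ says that $x^+\subseteq h(x)^+$ for all $x$. If $h$ moves $x$, then $x\to h(x)$ would create a loop. So in that case
\begin{equation}\label{eq:up}
h(x)\to x,\quad\text{and $h(x)$ has larger out-degree than $x$.}
\end{equation}

(i) Composing the $r+1$ arrows gives $h_1\cdots h_r\to h_1\cdots h_r$. So this product preserves arcs, and it is injective because the digraph is semicomplete. Thus $h_r$ is a permutation. Summing out-degrees, \eqref{eq:up} shows that $h_r=\id$. Now use induction on $r$.

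(ii) Suppose some vertex is moved by some $h_i$, and choose such an $x$ of largest out-degree. By \eqref{eq:up}, $u=h_i(x)$ satisfies $u\to x$ and is fixed by all the maps. With indices modulo $r$, we get the loop $u=h_{i-1}(u)\to h_i(x)=u$.

(iii) Reverse all arcs and apply (ii).
\end{proof}

For the rest of this subsection, $\cG$ is primitive and semicomplete.

\begin{corollary}\label{cor:section}
If $f$ is a $k$-ary polymorphism of $\cG$ and $f(\cdot,z)=\id$ for one tuple $z$, then $f$ is a projection.
\end{corollary}
\begin{proof}
By primitivity, every tuple in $G^{k-1}$ lies on a closed walk through $z$. Apply Lemma~\ref{lem:rigid}(i).
\end{proof}

\begin{lemma}\label{lem:spread}
If a binary $f\in\idPol(\cG)$ is a projection on the vertex set $S$ of some cycle, then it is a projection.
\end{lemma}
\begin{proof}
Say $f(u,s)=u$ for $u,s\in S$, and put $h_s=f(\cdot,s)$ for $s\in S$. Each $h_s$ preserves $u^+$ for every $u\in S$: if $u\to x$ and $s'$ precedes $s$ on the cycle, then $u=f(u,s')\to f(x,s)$. Dually, it preserves $u^-$. By idempotency, $h_s\to\id$ on $s^+$, since $(x,s)\to(y,y)$ for every arc $x\to y$ there. Dually, $\id\to h_s$ on $s^-$.

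Every vertex lies in one of the sets
\[ u^-\cap v^+\quad(u,v\in S),\qquad \bigcap_{s\in S}s^+,\qquad \bigcap_{s\in S}s^-, \]
and the maps $h_s$ preserve each of these. On the first we have $\id\to h_u\to\cdots\to h_v\to\id$, following a walk from $u$ to $v$ through all of $S$. So Lemma~\ref{lem:rigid}(i) applies. On the other two, parts (ii) and (iii) apply. Hence $h_s=\id$ on $G$, and Corollary~\ref{cor:section} finishes the proof.
\end{proof}

To find such a cycle we apply operations to the cyclic shifts of a closed walk, as in the method of Barto and Kozik \cite{BK}. The expectation computed below is familiar from the $3$-majority dynamics \cite{Becchetti}.

\begin{lemma}\label{lem:seed}
$\cG$ has no majority polymorphism, and each binary $f\in\idPol(\cG)$ is a projection on some cycle.
\end{lemma}
\begin{proof}
Both claims follow from the same claims for a primitive subalgebra. So by induction we may assume that no proper subalgebra is primitive.

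\emph{A relation on a short cycle.} Write $X^{(\ell)}$ for the set of ends of walks of length $\ell$ starting in $X$. For a vertex $v$, the subalgebras $v^{(\ell)}$ eventually equal $G$. So some proper subalgebra $X$ has $X^+=G$. Then $X$ has no source, and its first component is a subalgebra $S$ inducing $C_2$ or $C_3$. On $S$, every operation commutes with the rotation of the cycle.

The sets $S^{(\ell)}$ increase with $\ell$. Take the least $\ell$ such that $S^{(\ell)}$ contains a vertex outside $S$ with an arc into $S$. The component of $S^{(\ell)}$ containing $S$ is then larger than $S$, hence primitive. So $S^{(\ell)}=G$. By the choice of $\ell$, a walk of length $\ell$ from $S$ to $S$ never leaves $S$. So for $s\in S$ the subalgebra $s^{(\ell)}$ contains just one vertex of $S$, and is proper.

Let $R_p$ consist of the tuples $(s_1,\ldots,s_p)\in S^p$ for which there is a closed walk $w_1\to\cdots\to w_p\to w_1$ with $w_i\in s_i^{(\ell)}$ for all $i$. It is preserved by $\idPol(\cG)$ and by cyclic shifts, and it is nonempty for large $p$. A constant tuple in $R_p$ gives a closed walk of length $p$ in a proper subalgebra, and so in one of its components. Therefore:
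\begin{equation}\label{eq:const}
\text{if $R_p$ has a constant tuple, some subalgebra induces $C_d$ with $d\in\{2,3\}$ and $d\mid p$.}
\end{equation}

\emph{Majority operations.} Suppose there is one, and take $p$ large and coprime to $6$. Choose $r\in R_p$ and $s\in S$ to maximise the proportion $a$ of entries of $r$ equal to $s$. Let $b,c\leq a$ be the proportions of the other vertices, with $c=0$ if $|S|=2$. Apply the operation to three independent uniformly random shifts of $r$. If $|S|=3$, the triples with distinct entries form two orbits under rotation, and exactly one triple in each is sent to $s$. So the expected proportion of $s$ in the result is
\[ a^3+3a^2(1-a)+2abc \;=\; a+ab(a-b)+ac(a-c). \]
Maximality forces $b,c\in\{0,a\}$, so $a\in\{1,\frac12,\frac13\}$. Since $ap$ is an integer, $a=1$. This contradicts \eqref{eq:const}.

\emph{Binary operations.} If some subalgebra $\{u,v\}$ induces $C_2$, then $f(u,v)\neq f(v,u)$, so $f$ is a projection on it. Assume there is no such subalgebra, so that $S=\mathbb Z_3$. Consider the symmetric relation
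\[ Q=\{(g(0,1),g(1,0)) : g\in\idPol(\cG)\text{ binary}\}\subseteq S^2, \]
which contains $(0,1)$ and is preserved by $\idPol(\cG)$.

Suppose $g(0,1)=g(1,0)$ for some $g$. By rotation, $g$ is commutative on $S$. Applying $g$ to a tuple of period $2h$ and its shift by $h$ gives a tuple of period $h$. For $p$ a large power of $2$, repeating this gives a constant tuple in $R_p$, contrary to \eqref{eq:const}. So $Q$ is irreflexive.

If $(u,2)\in Q$ with $u\in\{0,1\}$, then the $Q$-neighbours of $u$ form the subalgebra $S\setminus\{u\}$. By rotation $\{0,1\}$ is a subalgebra, so $2$ cannot occur in $Q$ after all. Hence $Q=\{(0,1),(1,0)\}$. Thus $f$ is a projection on $\{0,1\}$ and, by rotation, on $S$.
\end{proof}

The last step is the decisive-set argument familiar from Arrow's theorem.

\begin{proposition}[first proved in \cite{DMM}]\label{prop:proj}
Every idempotent polymorphism of a primitive semicomplete digraph is a projection.
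\end{proposition}
\begin{proof}
Lemmas~\ref{lem:spread} and~\ref{lem:seed} give the binary case. For a general $f$, put $x$ in the coordinates of a set $J$ and $y$ in the others. The result is identically $x$ or identically $y$. Call $J$ \emph{decisive} in the first case. Exactly one of $J$ and its complement is decisive.

Let $J$ be a minimal decisive set. If it splits into nonempty parts $J_1$ and $J_2$, then none of $J_1$, $J_2$ and the complement of $J$ is decisive. Identifying the variables within each of these three sets gives a majority polymorphism, contrary to Lemma~\ref{lem:seed}. So $J$ is a single coordinate, and Corollary~\ref{cor:section} applies.
\end{proof}

\subsubsection{Semicomplete digraphs with the EGP}

\begin{proposition}\label{prop:scEGP}
A semicomplete digraph $\cG$ with no source and more than one cycle passes the EGP test.
\end{proposition}
\begin{proof}
Let $S$ be the first component. Every vertex has an in-neighbour in $S$. We first show that each $f\in\idPol(\cG)$, say of arity $k$, is a projection on $S$.

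If $S$ is primitive, this is Proposition~\ref{prop:proj}. Otherwise $S$ is $C_2$ or $C_3$, and we let $T$ be the next component with more than one vertex. There are a coordinate $j$ and $z\in T^{k-1}$ such that the vertices of $f(T,z)\subseteq T$ have no common in-neighbour in $T$. If $T$ is primitive, Proposition~\ref{prop:proj} gives $f(T,z)=T$ for a suitable $j$. If $T$ is $C_2$ or $C_3$, any choice making $f(\cdot,z)$ nonconstant on $T$ will do.

Choose $z'\in T^{k-1}$ with $z'\to z$, and let $s\to s'$ be an arc of $S$. Then
\[ f(s,y)\to f(s',z')\to f(t,z)\qquad\text{for all $y\in S^{k-1}$ and $t\in T$.} \]
So $w=f(s',z')$ lies in a component before $T$. It also lies on a closed walk, since $(s',z')$ does. Hence $w\in S$, and $w$ has a unique in-neighbour. Thus $f(s,y)$ does not depend on $y$, and it equals $s$ by idempotency.

In both cases, let $j$ be the coordinate onto which $f$ projects on $S$. If $x\in G^k$ and $u\in S$ satisfy $u\to x_j$, we can extend $u$ to a tuple in $S^k$ with an arc to $x$. Applying $f$ gives
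\begin{equation}\label{eq:dom}
x_j^-\cap S\subseteq f(x)^-.
\end{equation}
Call $a\in S$ \emph{minimal} if $a^-$ is inclusion-minimal among the in-neighbourhoods of vertices of $S$. Suppose $f(x)=a$ is minimal. Then \eqref{eq:dom} forces $x_j\in S$, as otherwise $a\to a$. So $x_j^-=a^-$, and hence $x_j=a$, because distinct vertices have distinct in-neighbourhoods.

There are two different minimal vertices: take a minimal $a$, an arc $u\to a$, and a minimal $b$ with $b^-\subseteq u^-$. Then $u\in a^-\setminus b^-$. Now put $\kappa(a)=b$, and $\kappa(v)=a$ for $v\neq a$.
\end{proof}

\section{From the PGP to collapsibility}\label{sec:collapse}

We recall the setting of \cite{Chen11,CMM}. Let $\cA$ be a structure with $n$ elements, possibly with constants. In this section, generation is by all polymorphisms of $\cA$. A \emph{pH-sentence} is a prenex sentence built from atoms with $\forall$, $\exists$ and $\wedge$. It is $\Pi_2$ if its prefix is $\forall^*\exists^*$.

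An \emph{adversary} of length $m$ is a set $\sB\subseteq A^m$. A sentence with $m$ universal variables \emph{holds against} $\sB$ if some Skolem functions satisfy its quantifier-free part whenever the tuple of universal values lies in $\sB$. For each $m$, let $\Omega_m$ be a set of adversaries of length $m$, with union $U_m$. It is \emph{non-degenerate} if no two coordinates agree throughout $U_m$.

Fix an enumeration of $A$, and read a tuple in $A^{nm}$ as $m$ consecutive maps $g_1,\ldots,g_m:A\to A$. Let $V_m$ be the set of those tuples for which $g_1(A)\times\cdots\times g_m(A)$ is contained in some member of $\Omega_m$. The sequence $(\Omega_m)$ is \emph{projective} if, for each $\sB\in\Omega_{nm}$, a single member of $\Omega_m$ contains this product for all tuples of $\sB$. We use only the consequence $U_{nm}\subseteq V_m$.

For non-degenerate $X\subseteq A^r$, the \emph{canonical sentence} $\varphi_X$ has a variable for each element of the power $\cA^X$ and an atom for each fact of that power. The $r$ coordinate maps $X\to A$ are quantified universally, and then the other variables existentially. A satisfying assignment is exactly an $|X|$-ary polymorphism. Hence
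\begin{equation}\label{eq:canon}
\text{a tuple of universal values satisfies the rest of $\varphi_X$ iff it is generated by $X$.}
\end{equation}
In \cite{CMM} a tuple of $X$ may index several factors of the power, which does not affect \eqref{eq:canon}.

Finally, $A^m$ is \emph{reactively composable} from $\Omega_m$ if there are a polymorphism $f$, adversaries $\sB_1,\ldots,\sB_k\in\Omega_m$ (not necessarily distinct) and maps $G^j:A^m\to\sB_j$ with two properties. The $i$th entry of $G^j(a)$ depends only on $a_1,\ldots,a_i$, and $f(G^1(a),\ldots,G^k(a))=a$ for all $a$.

\begin{theorem}[\emph{In abstracto}, \cite{CMM}]\label{thm:abs}
For a projective sequence of non-degenerate sets $\Omega_m$, the following are equivalent, each being asserted for all $m\geq1$.
\begin{enumerate}[(i)]
\item A pH-sentence that holds against every member of $\Omega_m$ is true in $\cA$.
\item The same holds for $\Pi_2$-pH-sentences.
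\item $\cA\models\varphi_{V_m}$.
\item $\cA\models\varphi_{U_m}$.
\item $A^m$ is reactively composable from $\Omega_m$.
\item $U_m$ generates $A^m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). By \eqref{eq:canon}, $\varphi_{U_m}$ holds against every member of $\Omega_m$, so (ii) implies (iv). By \eqref{eq:canon} again, (iv) implies (vi). Since $U_{nm}\subseteq V_m$, (vi) implies (iii).

Assume (iii). By \eqref{eq:canon}, the tuple $(\id,\ldots,\id)\in A^{nm}$ equals $f(g^1,\ldots,g^k)$ for some polymorphism $f$ and $g^j\in V_m$. The maps $G^j(a)=(g^j_1(a_1),\ldots,g^j_m(a_m))$ witness (v).

Assume (v), and let $\sigma^j$ be Skolem functions that win against $\sB_j$. As in \cite{Chen11}, give each existential variable $y$ the value $f\bigl(\sigma^1_y(G^1(a)),\ldots,\sigma^k_y(G^k(a))\bigr)$. This depends only on the universal variables before $y$. The whole assignment is the image under $f$ of $k$ satisfying assignments, so it is satisfying. This proves (i).
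\end{proof}

A structure is \emph{$1$-collapsible from $\{e\}$} if (i) holds for the adversaries $\{e\}^{i-1}\times A\times\{e\}^{m-i}$, $1\leq i\leq m$. These are projective and non-degenerate, and their union is the generating set of Lemma~\ref{lem:pgp}.

\begin{corollary}\label{cor:np}
Let $\cH$ be one of the PGP cases of Theorem~\ref{thm:paths} or~\ref{thm:sc}, expanded by all constants. Then $\cH$ is $1$-collapsible from a singleton source, and $\mathrm{QCSP}(\cH)$ is in $\mathrm{NP}$.
\end{corollary}
\begin{proof}
Propositions~\ref{prop:pathPGP} and~\ref{prop:scPGP} give (vi), and hence (i). For each of the $m$ adversaries, guess and check the values of the Skolem functions on its $|H|$ tuples.
\end{proof}

\section{Conclusion}

Corollary~\ref{cor:np} supplies the NP upper bound in the trichotomy of \cite{CMM} for paths with constants. The NL and hardness parts of that trichotomy are taken there from earlier work, and we have not reproved them.

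Quasi-loop-connectedness is defined in \cite{Martin} for all trees. Our proof of Lemma~\ref{lem:gap} uses the fact that a vertex within distance $b-a$ of both $a$ and $b$ lies between them, and this can fail in a tree.

\begin{question}
Is there an equally short determination of the PGP-EGP boundary for partially reflexive trees?
\end{question}

\end{document}
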